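# A short proof that quasi-Lie bialgebras can be quantized

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit, functorial quantization of quasi-Lie bialgebras of any dimension. Write the enveloping algebra of the double as polynomial maps $\mathfrak g\to U\mathfrak g$. Then $U\mathfrak g$ is the subalgebra defined by $f(x+y)=f(x)$, and we deform this equation using a Drinfeld associator. One lifting lemma produces both the deformed subalgebra and the twist that makes it a quasi-bialgebra. Every obstruction is removed by setting one variable equal to zero.

## 1. The theorem and what is new

Let $\mathbb K$ be a field of characteristic $0$. We write $\operatorname{Alt}$ for the signed sum over permutations, without a factor $1/n!$. Tensor products over $\mathbb K[[\hbar]]$ are $\hbar$-adically completed.

A *quasi-Lie bialgebra* is a Lie algebra $\mathfrak g$ with a 1-cocycle $\delta:\mathfrak g\to\Lambda^2\mathfrak g$ and an element $\varphi\in\Lambda^3\mathfrak g$ such that
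$$\tfrac12\operatorname{Alt}(\delta\otimes\mathrm{id})\delta(x)=\operatorname{ad}_x\varphi,\qquad \operatorname{Alt}(\delta\otimes\mathrm{id}\otimes\mathrm{id})\varphi=0.$$

A *quasi-bialgebra* is an algebra $H$ with a homomorphism $\Delta:H\to H^{\otimes2}$, a multiplicative counit $\varepsilon$ for $\Delta$, and an invertible $\Psi\in H^{\otimes3}$. The element $\Psi$ must conjugate $(\Delta\otimes\mathrm{id})\Delta$ to $(\mathrm{id}\otimes\Delta)\Delta$, satisfy the pentagon equation, and satisfy $(\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})\Psi=1$. For deformations of enveloping algebras an antipode exists automatically [D1, §1], so, as in [SS], we omit it.

**Theorem.** *Fix a Drinfeld associator. Let $(\mathfrak g,\delta,\varphi)$ be a quasi-Lie bialgebra of any dimension. An explicit recursion, involving no further choices, gives a quasi-bialgebra structure on $U\mathfrak g[[\hbar]]$ that reduces modulo $\hbar$ to the bialgebra $U\mathfrak g$ and satisfies*
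$$\Delta(x)-\Delta^{\rm op}(x)=\hbar\,\delta(x)+O(\hbar^2)\qquad(x\in\mathfrak g),$$
$$\Psi=1+O(\hbar^2),\qquad \operatorname{Alt}\Psi=\hbar^2\varphi+O(\hbar^3).$$
*The construction is functorial in $\mathfrak g$, and $\Psi=1$ if $\varphi=0$.*

### Previous results

The problem was posed by Drinfeld [D3]. Etingof and Kazhdan [EK] solved the case $\varphi=0$. Ševera [S] gave a short proof of that case, extended to Poisson Hopf algebras in [PS]. His proof uses an action of the double on $U\mathfrak g$ that is not available for general $\varphi$.

Enriquez and Halbout [EH] first proved the general case, functorially. They reduce it to the Etingof–Kazhdan theorem by a long comparison of universal deformation complexes. They also compare the sets of all universal quantization functors in the two settings, which we do not attempt.

The simplest proof of the general case that I know of is the explicit construction of Sakáloš and Ševera [SS].

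### What is new

The contribution is the proof. It gives the full theorem of [SS], together with functoriality. Its only substantial input is the existence of an associator, which both earlier proofs also need. The Etingof–Kazhdan theorem is not assumed and comes out as a special case.

| Step in [SS] | Here |
|---|---|
| Coinduction embeds $\mathfrak g$-modules, fully faithfully and monoidally, into modules over an algebra object | Not needed |
| Karoubi envelope and deformation of an idempotent | Two linear equations, solved by setting a variable to $0$ |
| Reconstruction of a quasi-bialgebra from a functor | The axioms are inherited from the twisted double |
| Repair of the counit | Not needed |
| Diagrammatic computation of the first-order twist | One line |
| Five appendices on topological vector spaces and modules | One normal-ordering lemma |

### Borrowed ideas

Finding the quantization inside a twist of the double is the strategy of [EK]. Obtaining it as the endomorphism algebra of a deformed regular object is the viewpoint of [SS]. Our congruences express the fact, used in [S], that $\mathfrak g$-coinvariants form a braided comonoidal functor. The interchange element $B$ comes from [JS] and is also used in [EK] and [S]. Lemma 1 is an algebraic, quasi-associative analogue of the deformation of surjective submersions and their commutants in [BNWW]. We prove it directly.

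## 2. Setup

### The double

Let $\mathfrak p=\mathfrak g\oplus\mathfrak g^*$ be Drinfeld's double. It contains $\mathfrak g$ as a subalgebra, and for $x\in\mathfrak g$ and $\xi,\eta\in\mathfrak g^*$,
$$[x,\xi]=-\xi\circ\operatorname{ad}_x+(\xi\otimes\mathrm{id})\delta(x),\qquad
[\xi,\eta]=(\xi\otimes\eta)\circ\delta-(\xi\otimes\eta\otimes\mathrm{id})\varphi. \tag{1}$$
This is a Lie algebra in any dimension. Indeed, the canonical pairing is invariant, so $\langle[[a,b],c]+\text{cyclic},d\rangle$ is alternating. Its components with $1,2,3,4$ arguments in $\mathfrak g^*$ vanish by the Jacobi identity, the cocycle condition, and the two axioms above, respectively.

### Polynomials and legs

Put $U=U\mathfrak g$, with its usual coproduct $\Delta_0$ and counit $\varepsilon$. Define
$$D_n=\{\text{polynomial maps }\mathfrak g^n\to U^{\otimes n}\}.$$
By the PBW theorem, $U\mathfrak p\cong U\otimes S(\mathfrak g^*)$. We therefore embed $U\mathfrak p$ in $D_1$ by sending $u\xi^m$ to the map $x\mapsto\xi(x)^m u$. In the same way, $(U\mathfrak p)^{\otimes n}\subset D_n$.

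If $\dim\mathfrak g<\infty$, this inclusion is an equality, and $D_n$ is an algebra. Its product is not the pointwise one. In §6 we extend the product to $D_n$ in any dimension and show that everything in the present section remains true. Sections 3–5 use only the present section.

We use leg notation. For disjoint sets $S_1,\dots,S_m$, the element $f^{S_1,\dots,S_m}$ is obtained by spreading the $i$-th tensor factor of $f\in D_m$ over the legs in $S_i$, using the coproduct of $U\mathfrak p$. An empty $S_i$ means the counit. Thus $x^{12}=x\otimes1+1\otimes x$ for $x\in\mathfrak g$, and $u^0$ means $u$ placed in leg $0$. These *leg maps* are algebra homomorphisms, and elements on disjoint legs commute. For $f,g\in D_1$,
$$f^{12}(x,y)=\Delta_0\big(f(x+y)\big),\qquad (f^1g^2)(x,y)=f(x)\otimes g(y),\qquad f^{\varnothing}=\varepsilon\big(f(0)\big), \tag{2}$$
and similarly with more legs.

### Congruences

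Suppose some legs are *marked*. Write $f\equiv g$ if the two polynomial maps agree after $\varepsilon$ is applied to the marked tensor factors of their values. No variable is set to zero.

In $(U\mathfrak p)^{\otimes n}$ this is congruence modulo the right ideal generated by the marked copies of $\mathfrak g$. Hence a congruence is preserved by:

- right multiplication by any element;
- left multiplication by an element that does not involve the marked legs;
- leg maps, where the legs coming from marked legs are marked;
- marking more legs.

In particular, congruences on disjoint sets of legs can be multiplied.

### The canonical element

Let $e_i$ be a basis of $\mathfrak g$, with dual functionals $e^i$. Put
$$r=\sum_i e_i\otimes e^i,\qquad t=r^{1,2}+r^{2,1}.$$
As a polynomial, $r(x,y)=y\otimes1$. So $r^{a,b}\equiv0$ whenever $a$ is marked.

From (1) we get $[x^{12},r]=\delta(x)$ and $[r^{1,3},r^{2,3}]=\sum_i\delta(e_i)\otimes e^i-\varphi$. The first identity gives $[r^{1,2},r^{12,3}]=-\sum_i\delta(e_i)\otimes e^i$. Therefore
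$$[x^{12},r]=\delta(x),\qquad
\operatorname{CYB}(r):=[r^{1,2},r^{1,3}]+[r^{1,2},r^{2,3}]+[r^{1,3},r^{2,3}]=-\varphi. \tag{3}$$

Symmetrizing the first identity in (3) gives $[x^{12},t]=0$. Symmetrizing the second in legs $2,3$ gives $[r^{1,23},t^{2,3}]=0$, that is, $[(e^i)^{12},t]=0$ for all $i$. So $t$ is invariant.

A *$t$-series on $S$* is a power series with constant term $1$ in the elements $\hbar t^{a,b}$, where $a\neq b$ lie in $S$. We have shown:

> **(T)** A $t$-series on $S$ commutes with $f^{S_1,\dots,S_m}$ whenever $S$ lies in one block $S_i$. It is $\equiv1$ if all legs in $S$ are marked.

### The associator

We use Drinfeld's theorem [D2] in the following standard form, which incorporates braided coherence [JS]; see also [BN].

> There is a group-like series $\Phi(X,Y)=1+(\text{degree}\geq2)$ over $\mathbb Q$ with the following property. Suppose $t^{a,b}=t^{b,a}$ satisfy $[t^{a,b},t^{c,d}]=0$ and $[t^{a,b},t^{a,c}+t^{b,c}]=0$ for distinct indices, and extend $t$ additively to blocks of indices. Assign $\Phi^{a,b,c}=\Phi(\hbar t^{a,b},\hbar t^{b,c})$ to a rebracketing of blocks $(ab)c\to a(bc)$. Assign $R^{a,b}=e^{\hbar t^{a,b}/2}$ to a positive crossing $ab\to ba$, and inverses to inverse moves. Then the product along a sequence of moves, taken from right to left, depends only on the initial and final bracketed words and on the underlying braid.

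Our $t$ satisfies these relations because it is invariant. One instance of the theorem is the pentagon
$$\Phi^{0,1,23}\Phi^{01,2,3}=\Phi^{1,2,3}\Phi^{0,12,3}\Phi^{0,1,2}.$$
Since $\Phi$ is group-like and has no linear term, $\Phi(X,0)=\Phi(0,Y)=1$.

The interchange $(ab)(cd)\to(ac)(bd)$, with one positive crossing, is assigned the $t$-series
$$B^{a,b,c,d}=(\Phi^{a,c,bd})^{-1}\Phi^{c,b,d}R^{b,c}(\Phi^{b,c,d})^{-1}\Phi^{a,b,cd}
=1+\tfrac\hbar2t^{b,c}+O(\hbar^2).$$
It satisfies $B^{a,b,\varnothing,\varnothing}=B^{\varnothing,\varnothing,c,d}=1$, and
$$\Phi^{ab,a'b',a''b''}B^{a,a',b,b'}B^{aa',a'',bb',b''}
=B^{a',a'',b',b''}B^{a,a'a'',b,b'b''}\Phi^{a,a',a''}\Phi^{b,b',b''}, \tag{4}$$
$$B^{a,a',bc,b'c'}B^{b,b',c,c'}\Phi^{aa',bb',cc'}
=\Phi^{a',b',c'}\Phi^{a,b,c}B^{ab,a'b',c,c'}B^{a,a',b,b'}. \tag{5}$$
Indeed, both sides of (4) are the shuffle
$$((aa')a'')((bb')b'')\to(ab)((a'b')(a''b''))$$
with the $a$-strands in front. Both sides of (5) are the unshuffle
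$$((aa')(bb'))(cc')\to(a(bc))(a'(b'c'))$$
with the primed strands in front.

## 3. The lifting lemma

In this section the legs are $0,1,2,3$, and all except $0$ are marked. A congruence class is then a polynomial map with values in $U$. We represent it by putting its values in leg $0$. By (2), splitting a leg just adds variables. For example, the class of $f^{01,2}$ is $f(x+y,z)$.

Let $k,l\in1+\hbar D_2[[\hbar]]$. Call $k$ a **coaction** if
$$k^{0,1}k^{01,2}\equiv k^{0,12}\,\Phi^{0,1,2}. \tag{6}$$
Call $u\in D_1[[\hbar]]$ a **morphism** $k\to l$ if
$$l^{0,1}u^{01}\equiv u^0k^{0,1}. \tag{7}$$
This makes sense whether or not $k$ and $l$ are coactions. Morphisms compose by multiplication, and the inverse of an invertible morphism is a morphism.

The name reflects the fact that (6) deforms the coaction of the coalgebra $U\mathfrak p/\mathfrak gU\mathfrak p$ on $U\mathfrak p$. Modulo $\hbar$, equation (7) reads $u(x+y)=u(x)$.

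**Lemma 1.**

*(a) There is a coaction $j=1+O(\hbar^2)$, given by an explicit recursion.*

*(b) For any coactions $k,l$, evaluation $u\mapsto u(0)$ is a bijection $\operatorname{Hom}(k,l)\to U[[\hbar]]$. Moreover, a solution of (7) modulo $\hbar^n$ is determined modulo $\hbar^n$ by $u(0)$.*

**Proof.** (a) The element $j=1$ solves (6) modulo $\hbar^2$. Suppose $j$ solves it modulo $\hbar^n$, where $n\geq2$. Work modulo $\hbar^{n+1}$ and write
$$j^{0,1}j^{01,2}\equiv j^{0,12}\Phi^{0,1,2}+\hbar^n\psi.$$
Using this and (T), expand a triple product in two ways:
$$\begin{aligned}
(j^{0,1}j^{01,2})j^{012,3}
&\equiv j^{0,12}j^{012,3}\Phi^{0,1,2}+\hbar^n\psi^{0,1,2}\\
&\equiv j^{0,123}\Phi^{0,12,3}\Phi^{0,1,2}+\hbar^n(\psi^{0,1,2}+\psi^{0,12,3}),\\[4pt]
j^{0,1}(j^{01,2}j^{012,3})
&\equiv j^{0,1}j^{01,23}\Phi^{01,2,3}+\hbar^n\psi^{01,2,3}\\
&\equiv j^{0,123}\Phi^{0,1,23}\Phi^{01,2,3}+\hbar^n(\psi^{01,2,3}+\psi^{0,1,23}).
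\end{aligned}$$
Left multiplication by $j^{0,1}$ is allowed in the third line because the congruence used there needs only legs $2,3$ marked.

The two terms beginning with $j^{0,123}$ are congruent by the pentagon, since
$$j^{0,123}\Phi^{1,2,3}=\Phi^{1,2,3}j^{0,123}\equiv j^{0,123}.$$
Hence
$$\psi(w,x,y)+\psi(w,x+y,z)=\psi(w+x,y,z)+\psi(w,x,y+z).$$
Set $w=0$ and put $p(x,y)=\psi(0,x,y)$. We obtain
$$\psi\equiv p^{0,1}+p^{01,2}-p^{0,12}.$$
So $j-\hbar^np$ solves (6) modulo $\hbar^{n+1}$. Iterating proves (a).

(b) For uniqueness, suppose $u$ solves (7) and $u(0)=0$. If $u\neq0$, its lowest nonzero $\hbar$-coefficient $v$ satisfies $v(x+y)=v(x)$. Then $v=v(0)=0$, a contradiction. The same argument works modulo $\hbar^n$.

For existence, start with the prescribed element of $U[[\hbar]]$, regarded as a constant polynomial. It solves (7) modulo $\hbar$. Suppose $u$ solves (7) modulo $\hbar^n$. Work modulo $\hbar^{n+1}$ and write
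$$l^{0,1}u^{01}\equiv u^0k^{0,1}+\hbar^n\chi.$$
Then
$$\begin{aligned}
l^{0,1}l^{01,2}u^{012}
&\equiv l^{0,1}u^{01}k^{01,2}+\hbar^n\chi^{01,2}
\equiv u^0k^{0,1}k^{01,2}+\hbar^n(\chi^{0,1}+\chi^{01,2}),\\
l^{0,12}\Phi^{0,1,2}u^{012}
&=l^{0,12}u^{012}\Phi^{0,1,2}
\equiv u^0k^{0,12}\Phi^{0,1,2}+\hbar^n\chi^{0,12}.
\end{aligned}$$
Since $k$ and $l$ satisfy (6), comparison gives
$$\chi(w,x)+\chi(w+x,y)=\chi(w,x+y).$$
Set $w=0$ and put $q(x)=\chi(0,x)$. Then $\chi(x,y)=q(x+y)-q(x)$, and in particular $q(0)=\chi(0,0)=0$. So $u-\hbar^nq$ solves (7) modulo $\hbar^{n+1}$ and has the same value at $0$. Iterate. ∎

## 4. The quasi-bialgebra

Define
$$H=\operatorname{End}(j)=\{u\in D_1[[\hbar]]:\ j^{0,1}u^{01}\equiv u^0j^{0,1}\}.$$
This is an algebra, and evaluation at $0$ identifies it with $U[[\hbar]]$ as a $\mathbb K[[\hbar]]$-module.

To obtain the coproduct, we apply the same lemma to the direct sums $\mathfrak g^n$. One leg for $\mathfrak g^n$ consists of $n$ legs for $\mathfrak g$. We write
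$$0=(a,b,\dots),\qquad 1=(a',b',\dots),\qquad 2=(a'',b'',\dots),$$
so the marked legs are the primed ones. The element $t$ for $\mathfrak g^n$ is the sum of those for the summands. Since $\Phi$ is group-like, the associator for $\mathfrak g^n$ is $\Phi^{a,a',a''}\Phi^{b,b',b''}\cdots$.

Multiplying congruences on disjoint legs shows that $j^{\otimes n}=j^{a,a'}j^{b,b'}\cdots$ is a coaction for $\mathfrak g^n$. It also shows that tensor products of morphisms are morphisms, which gives an algebra map $H^{\otimes n}\to\operatorname{End}(j^{\otimes n})$. By Lemma 1(b), evaluation at $0$ identifies both sides with $U^{\otimes n}[[\hbar]]$. Thus
$$H^{\otimes n}=\operatorname{End}(j^{\otimes n})\subset D_n[[\hbar]]. \tag{8}$$

There is a second way to pass from $\mathfrak g^n$ to $\mathfrak g^{n+1}$. Given a two-leg element $k=1+O(\hbar)$ for $\mathfrak g^n$, split its $i$-th unprimed leg into two legs $a,b$ and its $i$-th primed leg into $a',b'$. Then multiply on the right by $B^{a,a',b,b'}$. Call the result $\partial_ik$. For example,
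$$\partial j=j^{ab,a'b'}B^{a,a',b,b'},\qquad
\partial_1(j\otimes j)=\partial j\otimes j,\qquad
\partial_2(j\otimes j)=j\otimes\partial j.$$

**Lemma 2.**

*(a) Splitting the $i$-th leg of a morphism $k\to l$ gives a morphism $\partial_ik\to\partial_il$.*

*(b) $\partial j$ is a coaction for $\mathfrak g^2$.*

*(c) $\Phi$ is a morphism $\partial_1\partial j\to\partial_2\partial j$.*

**Proof.** (a) Split the two relevant legs in (7), and multiply on the right by $B^{a,a',b,b'}$. By (T), this factor commutes with $u^{\dots,aa'bb',\dots}$.

(b) The left side of (6) for $\partial j$ is
$$\begin{aligned}
&j^{ab,a'b'}B^{a,a',b,b'}\;j^{aba'b',a''b''}B^{aa',a'',bb',b''}\\
&\qquad\equiv j^{ab,a'b'a''b''}\,\Phi^{ab,a'b',a''b''}B^{a,a',b,b'}B^{aa',a'',bb',b''}
&&\text{by (T) and (6)}\\
&\qquad=B^{a',a'',b',b''}\;j^{ab,a'b'a''b''}B^{a,a'a'',b,b'b''}\;\Phi^{a,a',a''}\Phi^{b,b',b''}
&&\text{by (4) and (T).}
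\end{aligned}$$
The first factor of the last line is $\equiv1$. What remains is the right side of (6).

(c) By definition,
$$\partial_1\partial j=j^{abc,a'b'c'}B^{ab,a'b',c,c'}B^{a,a',b,b'},\qquad
\partial_2\partial j=j^{abc,a'b'c'}B^{a,a',bc,b'c'}B^{b,b',c,c'}.$$
So (5) and (T) give
$$(\partial_2\partial j)\,\Phi^{aa',bb',cc'}=\Phi^{a',b',c'}\Phi^{a,b,c}\,(\partial_1\partial j)\equiv\Phi^{a,b,c}\,(\partial_1\partial j).\qquad∎$$

We now have two coactions for $\mathfrak g^2$. By Lemma 1(b), there is a unique morphism
$$J:\partial j\to j\otimes j\qquad\text{with}\qquad J(0)=1.$$
It equals $1$ modulo $\hbar$, so it is invertible. For $h\in H$ define
$$\Delta(h)=Jh^{12}J^{-1},\qquad \varepsilon(h)=h^\varnothing,\qquad
\Psi=J^{2,3}J^{1,23}\,\Phi\,(J^{1,2}J^{12,3})^{-1}. \tag{9}$$

**These elements lie in tensor powers of $H$.** By Lemma 2, $\Delta(h)$ is the composite
$$j\otimes j\xrightarrow{\ J^{-1}\ }\partial j\xrightarrow{\ h^{12}\ }\partial j\xrightarrow{\ J\ }j\otimes j,$$
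and $\Psi$ is the composite
$$j^{\otimes3}\xrightarrow{(J^{1,2})^{-1}}\partial j\otimes j
\xrightarrow{(J^{12,3})^{-1}}\partial_1\partial j
\xrightarrow{\ \Phi\ }\partial_2\partial j
\xrightarrow{J^{1,23}}j\otimes\partial j
\xrightarrow{J^{2,3}}j^{\otimes3}.$$
By (8), $\Delta(h)\in H^{\otimes2}$ and $\Psi\in H^{\otimes3}$.

**Counit.** Applying the counit to all legs of (6) shows that the invertible scalar $j^{\varnothing,\varnothing}$ is idempotent, hence equal to $1$. The equation defining $J$ is
$$j^{a,a'}j^{b,b'}J^{aa',bb'}\equiv J^{a,b}\,j^{ab,a'b'}B^{a,a',b,b'}. \tag{10}$$
Applying the counit to $b,b'$ shows that $J^{a,\varnothing}\in H$. Its value at $0$ is $1$, so $J^{a,\varnothing}=1$. Likewise $J^{\varnothing,b}=1$. By (9), $\varepsilon$ is a counit for $\Delta$, and $(\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})\Psi=1$.

**The remaining axioms.** The formulas (9) are Drinfeld's twisting formulas [D1], and the usual verification applies. For bracketed words, put $J_{vw}=J_vJ_wJ^{v,w}$, with $J_v=1$ for a single letter. Twisting replaces the element $g$ assigned to a move $w\to w'$ by $J_{w'}gJ_w^{-1}$. These factors telescope, so the pentagon for $\Phi$ gives the pentagon for $\Psi$.

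The two iterated coproducts of $h$ are the conjugates of $h^{123}$ by $J_{(12)3}$ and by $J_{1(23)}$. Since $\Phi$ commutes with $h^{123}$, the element $\Psi$ conjugates the first to the second.

Thus $H$ is a quasi-bialgebra.

## 5. The classical limit

For $u\in U$, let $\hat u\in H$ be the element with $\hat u(0)=u$. We claim that
$$\hat u=u+O(\hbar^2),\qquad J=1+\tfrac\hbar2r^{2,1}+O(\hbar^2). \tag{11}$$
Both proposed expressions have the correct value at $0$. By Lemma 1(b), it suffices to check (7) and (10) modulo $\hbar^2$, where $j=1$. The first check is immediate. The second is
$$r^{bb',aa'}\equiv r^{b,a}+r^{b,a'}\equiv r^{b,a}+t^{a',b}.$$

It follows that $H/\hbar H=U$ as a bialgebra. For $x\in\mathfrak g$, equations (3) and (11) give
$$\Delta(\hat x)=x^{12}+\tfrac\hbar2[r^{2,1},x^{12}]+O(\hbar^2)=x^{12}+\tfrac\hbar2\delta(x)+O(\hbar^2).$$
So the cobracket is $\delta$.

The coefficient of $\hbar$ in $\Psi$ is $\frac12(r^{3,2}+r^{23,1}-r^{2,1}-r^{3,12})=0$. Write $\Psi=1+\hbar^2\Psi_2+O(\hbar^3)$, and put
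$$\mathcal R=J^{2,1}RJ^{-1}=1+\hbar r+O(\hbar^2).$$
The braid relation from $(12)3$ to $3(21)$ holds for $(\Phi,R)$. By the same telescoping it holds for $(\Psi,\mathcal R)$:
$$\mathcal R^{1,2}\Psi^{3,1,2}\mathcal R^{1,3}(\Psi^{1,3,2})^{-1}\mathcal R^{2,3}\Psi^{1,2,3}
=\Psi^{3,2,1}\mathcal R^{2,3}(\Psi^{2,3,1})^{-1}\mathcal R^{1,3}\Psi^{2,1,3}\mathcal R^{1,2}.$$
The coefficient of $\hbar^2$ reads $\operatorname{CYB}(r)+\operatorname{Alt}\Psi_2=0$. By (3), $\operatorname{Alt}\Psi_2=\varphi$. Evaluating these identities at $0$ gives the formulas in the Theorem.

If $\dim\mathfrak g<\infty$, the construction of the quantization is now complete.

## 6. Arbitrary dimension and functoriality

### Extending the product

We must justify §2 when $\mathfrak g$ is infinite-dimensional. The point is that normal ordering in $U\mathfrak p$ never takes a trace.

Regard the degree $m$ part of $f\in D_1$ as a symmetric linear map $f_m:\mathfrak g^{\otimes m}\to U$. For a sequence $I=(i_1,\dots,i_m)$, put
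$$f_I=f_m(e_{i_1}\otimes\cdots\otimes e_{i_m}),\qquad e^I=e^{i_1}\cdots e^{i_m}\in U\mathfrak p.$$
An element of $D_1$ is the same as a symmetric family $(f_I)$ that vanishes for large $|I|$.

**Lemma 3.** *Let $w\in U\mathfrak p$ be a word whose letters are fixed elements of $\mathfrak g$ and variables $\xi_1,\dots,\xi_p\in\mathfrak g^*$, each variable occurring once. There are unique linear maps $T_{w,m}:\mathfrak g^{\otimes m}\to\mathfrak g^{\otimes p}\otimes U$, independent of the values of the variables, such that*
$$w_m=(\xi_1\otimes\cdots\otimes\xi_p\otimes\mathrm{id})\circ T_{w,m}.$$
*They vanish for $m>p$, are multilinear in the letters from $\mathfrak g$, and are natural under morphisms of quasi-Lie bialgebras.*

**Proof.** Uniqueness is clear and implies multilinearity. For the rest, induct on the length of $w$. By (1), exchanging two adjacent letters changes $w$ by finitely many shorter words. In each of these, the pair is replaced by one of
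$$[x,y],\qquad \xi\circ\operatorname{ad}_x,\qquad(\xi\otimes\eta)\circ\delta,\qquad
\sum\xi(x')\,x'',\qquad\sum\xi(\varphi')\eta(\varphi'')\,\varphi''',$$
where $\delta(x)=\sum x'\otimes x''$ and $\varphi=\sum\varphi'\otimes\varphi''\otimes\varphi'''$ are finite sums.

Each correction has the required form. Take the map $T$ of the shorter word. In the second and third cases, apply $\operatorname{ad}_x$ or $\delta$ to the relevant output factor. In the last two cases, insert the output factors $x'$ or $\varphi'\otimes\varphi''$, and sum. These operations are natural, and no shorter word has more than $p$ variables.

We may therefore replace $w$ by an element $u\in U$ times the symmetrized product of the $\xi_i$. Then $T_{w,m}=0$ for $m\neq p$, and $T_{w,p}(s)=\operatorname{Sym}(s)\otimes u$. ∎

By the lemma, in computing a coefficient of a word we may expand each letter $\xi$ as $\sum_i\xi(e_i)e^i$, and only finitely many terms contribute. Apply this first to $fu$ and then to $(fu)\eta^m$, where $f\in U\mathfrak p$, $u\in U$ and $\eta\in\mathfrak g^*$. Since the elements $u\eta^m$ span $U\mathfrak p$, we obtain
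$$(fg)_L=\sum_{I,K,N}f_I\,(e^Ig_N)_K\,(e^Ke^N)_L\qquad(f,g\in U\mathfrak p). \tag{12}$$

This sum is finite for all $f,g\in D_1$. Indeed, a nonzero term has $|K|\leq|I|\leq\deg f$ and $|N|\leq\deg g$. For fixed $L$, the lemma leaves finitely many pairs $(K,N)$ with $(e^Ke^N)_L\neq0$. For each such pair, it leaves finitely many $I$ with $(e^Ig_N)_K\neq0$. The result is symmetric in $L$ and vanishes for $|L|>\deg f+\deg g$.

We take (12) as the definition of the product on $D_1$. Applying the definition to $\mathfrak g^n$ gives the product on $D_n$. The leg maps are defined by the polynomial formulas (2).

Say that a net of polynomials of bounded degree *converges* if each coefficient is eventually constant. Every $f$ is the limit of the finite symmetric partial sums of $\sum_I f_Ie^I$, and these lie in the enveloping algebra. If $f\equiv0$, the partial sums are also $\equiv0$. The finiteness argument above shows that products preserve limits. Leg maps and congruences do so as well.

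Hence associativity, the rules for leg maps and the rules for congruences pass from $(U\mathfrak p)^{\otimes n}$ to $D_n$. The computations proving (3) and (T) hold as written, with sums over basis vectors read as limits. This establishes §2, and therefore §§3–5, in every dimension.

### Functoriality

Let $\alpha:\mathfrak g\to\mathfrak g'$ be a morphism of quasi-Lie bialgebras. Call $f\in D_n(\mathfrak g)$ and $f'\in D_n(\mathfrak g')$ *related* if
$$f'(\alpha x_1,\dots,\alpha x_n)=(U\alpha)^{\otimes n}f(x_1,\dots,x_n).$$

Without indices, (12) says: apply a map $T$, then $g$, then another map $T$, then $f$, and multiply in $U$. So the product does not depend on the basis. By the naturality in Lemma 3, it takes related pairs to related pairs. So do sums, leg maps, applying $\varepsilon$ to values, and setting variables to zero.

The elements $t$ and $t'$ are related, and the recursions of Lemma 1 use only these operations. Hence $j$, $J$ and $\hat u$ are related to $j'$, $J'$ and $\widehat{U\alpha(u)}$. The product, coproduct and associator on $U[[\hbar]]$ are
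$$(\hat u\hat v)(0),\qquad (J\hat u^{12}J^{-1})(0),\qquad\Psi(0),$$
and the unit and counit are undeformed. Therefore $U\alpha$ is a morphism of quasi-bialgebras.

### The case $\varphi=0$

Here $\mathfrak g^*$ is a subalgebra of $\mathfrak p$, so
$$\{f\in U\mathfrak p:f(0)=0\}=U\mathfrak p\cdot\mathfrak g^*$$
is a left ideal. Taking limits, $\{f:f(0)=0\}$ is a left ideal of every $D_n$. Consequently, the series $f=1+O(\hbar)$ with $f(0)=1$ form a group, and leg maps preserve these groups.

Both $J$ and $\Phi$ belong to these groups, the latter because $t(0)=0$. Thus $\Psi(0)=1$. Since $\Psi\in H^{\otimes3}$ is determined by its value at $0$, we get $\Psi=1$. This completes the proof of the Theorem. ∎
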